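\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ms}{\mathscr}
\newcommand{\OO}{\mathscr O}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\send}{\mathscr E\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Moduli of twisted sheaves on an optimal gerbe}
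\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lieblich's structure theorem for twisted sheaves on a smooth projective relative surface. The semistable sheaves form an algebraic stack. For an optimal gerbe, the stack with fixed determinant and large discriminant is flat and l.c.i.\ over the base, with irreducible, normal, generically smooth geometric fibers. The main step embeds all the sheaves in one twisted bundle of the same rank and sorts the embeddings by their determinants. No moduli of bundles on curves, restriction theorems or Bogomolov inequalities are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of sheaves on a surface improve as the discriminant grows. By the work of Gieseker--Li \cite{GL} and O'Grady \cite{OG}, extended to positive characteristic by Langer \cite{La2}, they eventually become irreducible and generically smooth. Lieblich \cite{L1} proved a twisted form of this result and applied it to the period-index problem for surfaces over finite fields \cite{L2}.

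Our purpose is to give an elementary proof of his theorem. Let $X\to S$ be a smooth projective morphism with geometrically connected fibers of dimension 2, and let $\ms X\to X$ be a $\m_n$-gerbe, with $n$ invertible on $S$. The gerbe is \emph{optimal} if its Brauer class has order $n$ on every geometric fiber. Fix an invertible sheaf $L$ on $X$. Let $\ms M_\Delta$ be the stack of torsion free twisted sheaves $E$ of rank $n$ and discriminant $\Delta$ equipped with an isomorphism $\det E\cong L$.

\begin{theorem}
Semistable $\ms X$-twisted sheaves form an Artin stack locally of finite presentation over $S$. Suppose that $\ms X$ is optimal and $S$ is quasi-compact. Then all points of $\ms M_\Delta$ are stable, and for all sufficiently large $\Delta$ the morphism $\ms M_\Delta\to S$ is flat and l.c.i., and its non-empty geometric fibers are irreducible, normal and generically smooth, of dimension
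$$d(\Delta):=\Delta-(n^2-1)\chi(\OO_{X_s}).$$
\end{theorem}

The first assertion concerns sheaves of any rank. In the second the rank is $n$, which is the standing convention of \cite[\S3.2]{L1}.

The central difficulty is to show that a large closed subset of the moduli space contains a sheaf which is not locally free. O'Grady restricts to a curve of high degree, uses the moduli space of bundles on that curve to find a non-stable restriction, and then moves an elementary transform. The proof in \cite{L1} takes this route, and the later and more general paper \cite{L3} also follows O'Grady's outline. In \cite{L1} the argument rests on moduli of twisted sheaves on curves, on smooth covers splitting the gerbe, on Langer's boundedness theorem and Bogomolov inequality \cite{La1}, and on the irreducibility of Quot schemes of points.

We use none of these. On an optimal gerbe a non-zero map between torsion free sheaves of rank $n$ is injective. Thus Riemann--Roch alone embeds every sheaf of discriminant $\Delta$ in a twist $V(N)$ of a fixed bundle of rank $n$, with $N$ of order $\sqrt\Delta$. The determinant of the embedding defines a curve, which moves in a linear system of dimension about $\Delta/2$. Once the curve is fixed, a complete family of locally free subsheaves has dimension $O(N)$, as one sees on a hyperplane section. So a complete family of locally free sheaves has dimension at most $\Delta/2+O(\sqrt\Delta)$, about half that of the moduli space. The same map to a linear system, together with Tsen's theorem, connects different components.

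This count is, to our knowledge, new. Several other steps are shortened forms of known arguments. The induction in \ref{S:obstructed} is O'Grady's, arranged so that it needs only the dimension of the Quot scheme. The plan of counting components as $\Delta$ grows is due to Gieseker and Li. Lemma \ref{L:rigid} is a variant, for arbitrary divisors, of an observation of O'Grady about Quot schemes of a smooth curve \cite[\S1]{OG}. The bounds in \ref{L:norm} go back to Artin and de Jong \cite{AdJ} (see \cite[\S1]{BGJK}), and properness over a field was also proved by Hoffmann and Stuhler \cite{HS}. From \cite{L1} we take the comparison of Hilbert polynomials in \ref{P:algebraic} and the idea of relating two sheaves through invertible sheaves on smooth curves. All of these steps are proved below.

Section \ref{S:twisted} treats algebraicity, deformations and the first consequences of optimality. Section \ref{S:surfaces} proves the asymptotic statements, first over an algebraically closed field and then over $S$.

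\section*{Notation}

We fix a relatively very ample sheaf $\OO(1)$ on $X$. On a geometric fiber, $H$ is its class and $K$ is the canonical class. A \emph{twisted sheaf} is a finitely presented sheaf on $\ms X$ on which the inertia acts through the inclusion $\m_n\subset\mathbf G_m$. A \emph{family} over $T$ is a $T$-flat twisted sheaf on $\ms X_T$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$.

\section{Twisted sheaves}\label{S:twisted}

\subsection{Preliminaries}

The gerbe has sections \'etale locally on $X$, and a section identifies twisted sheaves with ordinary ones. Local facts therefore carry over. For instance, on a geometric fiber a torsion free $E$ has finite colength in the locally free sheaf $E^{\vee\vee}$. Likewise the kernel of a surjection from a locally free sheaf onto a family of torsion free sheaves is locally free. Sheaves with trivial inertia action, such as $\shom(E,F)$ or the determinant of a sheaf of rank $n$, are regarded as sheaves on $X$.

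\begin{para}
Suppose for the moment that the base is an algebraically closed field. Chern classes are taken in the rational Chow ring of $\ms X$, which is that of $X$. Serre duality and Riemann--Roch for the perfect complex $\mathbf R\shom(E,F)$ on $X$ give
$$\Ext^i(E,F)^\vee\cong\Ext^{2-i}(F,E(K)),\qquad \chi(E,F)=\int_X\ch(E)^\vee\ch(F)\td_X.$$
The \emph{geometric Hilbert polynomial} is $P_E(m)=\int_X\ch(E(m))\td_X$. Dividing by the leading coefficient gives the \emph{reduced} polynomial. The sheaf $E$ is \emph{semistable} if it is pure and no non-zero subsheaf has larger reduced polynomial. It is \emph{stable} if in addition no proper subsheaf has the same one.

In rank $n$ the \emph{discriminant} is $\Delta=2nc_2-(n-1)c_1^2$, so that $\ch=e^{c_1/n}(n-\Delta/2n)$. If $E$ and $F$ have rank $n$ and the same determinant, it follows that
\begin{equation}\label{E:RR}
\chi(E,F(N))=n^2\chi(\OO_X(N))-\tfrac12\bigl(\Delta(E)+\Delta(F)\bigr).
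\end{equation}
In particular $\Delta$ is an integer, is locally constant in families, and increases by $2n\ell$ on passing to a subsheaf of colength $\ell$. For torsion free $E$ we put
$$\beta(E)=\hom(E,E(K))-h^0(K)=\ext^2(E,E)-h^2(\OO_X).$$
This is non-negative and upper semicontinuous in families, and $\beta(E)\le\beta(E^{\vee\vee})$.
\end{para}

\begin{para}\label{P:inputs}
Apart from textbook material, the proof uses three general results.
\begin{enumerate}
\item (Gabber; see \cite[\S4.2]{CTS}.) A $\m_n$-gerbe on a scheme with an ample invertible sheaf carries a locally free twisted sheaf of constant positive rank.
\item (Grothendieck \cite{Gr}; see also \cite[1.7.9]{HL}.) Let $F$ be coherent on a projective scheme over a Noetherian base. The quotients of $F$ with a given Hilbert polynomial form a projective scheme. If the fibers of $F$ have dimension at most $e$, then their pure $e$-dimensional quotients with slope bounded above have finitely many Hilbert polynomials. Here the slope is the ratio of the second coefficient of the polynomial to the first.
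\item (Tsen.) A $\m_n$-gerbe on a smooth curve over an algebraically closed field carries an invertible twisted sheaf. Hence every non-zero locally free twisted sheaf on a connected such curve has an invertible quotient.
\end{enumerate}
\end{para}

\subsection{Algebraic moduli}

\begin{prop}\label{P:algebraic}
Families of twisted sheaves form an Artin stack $\ms T$ locally of finite presentation over $S$. The torsion free sheaves and the semistable sheaves form open substacks.
\end{prop}

\begin{proof}
The statement is local on $S$ and stable under base change, so we may take $S$ affine and Noetherian. By \ref{P:inputs}(1) there is a locally free twisted sheaf $G_0$ whose rank $g_0$ is a positive multiple of $n$. Then $G=G_0\otimes((\det G_0)^{-1}\oplus\OO^{g_0-1})$ is a locally free twisted sheaf with trivial determinant. The functor $E\mapsto E'=\shom(G,E)$ is an exact equivalence from twisted sheaves to right $\send(G)$-modules on $X$, and it respects flatness and purity. Being a submodule is a closed condition on a subsheaf. Twisted Quot functors are therefore represented by closed subschemes of ordinary Quot schemes.

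Let $\ms T_{m,r}\subset\ms T$ be the open substack where $E'(m)$ is fiberwise globally generated, with $h^0=r$ and no higher cohomology. These substacks cover $\ms T$. A basis of the direct image of $E'(m)$ gives a surjection $G(-m)^r\to E$, and the quotients arising in this way form an open subscheme $R$ of $\Quot(G(-m)^r)$. Hence $\ms T_{m,r}=[R/\mathrm{GL}_r]$, which proves the first assertion.

Being pure of a given dimension is an open condition on $E'$ \cite[12.2.1]{EGA}. Now take a family of pure sheaves of dimension $e$ over a connected Noetherian scheme. Since $c_1(G)=0$, every twisted sheaf $F$ on a geometric fiber satisfies
$$\chi(F'(m))=\rk(G)P_F(m)+\rk(F)\int_X\ch_2(G).$$
So the reduced polynomials of $F$ and $F'$ differ by a constant depending only on $\dim F$. A member $E$ of the family thus fails to be semistable exactly when it has an $e$-dimensional quotient $F$ such that $F'$ has smaller reduced polynomial than $E'$. This is impossible if $e=0$. Otherwise we may take $F$ pure, and by \ref{P:inputs}(2) only finitely many Hilbert polynomials occur for such $F'$. The non-semistable locus is the union of the images of the corresponding projective Quot schemes, so it is closed.
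\end{proof}

Isomorphisms $\det E\cong L$ are represented by a scheme of finite presentation over the base of a family. Thus $\ms M_\Delta$ is also an Artin stack locally of finite presentation, whether or not $\ms X$ is optimal. We keep the notation $G$ whenever the base is affine and Noetherian.

\subsection{Deformations with fixed determinant}

The following is the twisted form of a calculation of Mukai and Artamkin; compare \cite[4.5 and 2.A]{HL}.

\begin{prop}\label{P:hull}
Let $\Lambda$ be a complete Noetherian local ring over $S$ with algebraically closed residue field $k$, and let $E\in\ms M_\Delta(k)$ be simple. The miniversal deformation ring of $E$ in $\ms M_\Delta$ has the form
$$\Lambda[[t_1,\dots,t_a]]/(f_1,\dots,f_b),\qquad b=\beta(E),\quad a-b=d(\Delta).$$
\end{prop}

\begin{proof}
All cohomology is taken on the closed fiber. Tensoring a deformation with an infinitesimal deformation of $\OO_X$ changes its determinant by the $n$th power of the latter. Since $n$ is invertible, the derivative $\Ext^1(E,E)\to\HH^1(\OO_X)$ of the determinant is surjective. For the same reason, scalar automorphisms act transitively on the lifts of $\det E\cong L$. The tangent space therefore has dimension $a=\ext^1(E,E)-h^1(\OO_X)$. By \eqref{E:RR},
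$$a-\beta(E)=\chi(\OO_X)-\chi(E,E)=d(\Delta).$$

We next construct an obstruction space of dimension $\beta(E)$. Choose an exact sequence $0\to U\to F\to E\to0$ with $F=G(-m)^r$, where $m$ is so large that $\Ext^{i}(F,E)=0$ for $i>0$ and $\Hom(E,F(K))=0$. Then $U$ is locally free and $\Ext^1(U,E)\cong\Ext^2(E,E)$. Consider
$$\tau:\Ext^1(U,E)\xrightarrow{\ \partial\ }\HH^2(\send U)\xrightarrow{\ \mathrm{tr}\ }\HH^2(\OO_X).$$
Its Serre dual is the composite of the injections $\HH^0(K)\to\Hom(E,E(K))\to\Ext^1(E,U(K))$. So $\tau$ is surjective and $\dim\ker\tau=\beta(E)$.

Let $A'\to A$ be a surjection of Artinian local $\Lambda$-algebras whose kernel $I$ is killed by the maximal ideal, and let $E_A\in\ms M_\Delta(A)$ deform $E$. Lift $F\to E$ to $F_A\to E_A$, with kernel $U_A$. On an affine \'etale cover of the gerbe trivializing $U_A$, lift the transition matrices to $g_{ij}$ and the inclusions into $F_A$ to maps $u_i$ into $F_{A'}$. The differences $c_{ij}=u_ig_{ij}-u_j$ are sections of $\shom(U,F)\otimes I$ satisfying
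$$c_{ij}+c_{jl}-c_{il}=u_i(g_{ij}g_{jl}-g_{il}).$$
Their images in $\shom(U,E)\otimes I$ thus define a class $o\in\Ext^1(U,E)\otimes I$, and $\partial o$ is the obstruction to lifting $U_A$. Its trace is the obstruction to lifting $\det U_A\cong\det F_A\otimes L^{-1}$, which is zero. Hence $o\in\ker\tau\otimes I$. If $o=0$, the $u_i$ can be adjusted so that their images glue, and the cokernel is a flat lift of $E_A$. Tensoring as above makes its determinant isomorphic to $L$, so $E_A$ lifts in $\ms M_\Delta$.

Finally, write the miniversal ring as $P/J$, where $P=\Lambda[[t_1,\dots,t_a]]$ has maximal ideal $\mathfrak m$ and $J\subset\mathfrak m_\Lambda P+\mathfrak m^2$. For large $j$ the surjection $P/(\mathfrak mJ+\mathfrak m^j)\to P/(J+\mathfrak m^j)$ has kernel $J/\mathfrak mJ$, and its obstruction is a linear map $(J/\mathfrak mJ)^\vee\to\ker\tau$. If $\lambda$ lies in the kernel of this map, the family lifts to the pushout $A'$ along $\lambda$. By versality, the natural map $P\to A'$ can then be made to kill $J$ by adding elements of the kernel $k\subset A'$ to the images of the $t_i$. Such a change has no effect on $J$, so $\lambda=0$. Thus $J$ is generated by $\beta(E)$ elements.
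\end{proof}

\subsection{Consequences of optimality}

In this subsection $\ms X$ is optimal and $S$ is affine and Noetherian.

\begin{lem}\label{L:norm}
Let $E$ and $F$ be torsion free twisted sheaves of rank $n$ on a geometric fiber.
\begin{enumerate}
\item The rank of every twisted sheaf is divisible by $n$. Hence $E$ is stable, and every non-zero map from $E$ to a torsion free sheaf is injective.
\item $\hom(E,F)\le h^0(\det F\otimes(\det E)^{-1})$.
\item $E$ is simple, $\beta(E)\le h^0(nK)$, and $\Delta(E)\ge n^2\chi(\OO_X)-1-h^0(nK)$.
\end{enumerate}
\end{lem}

\begin{proof}
The determinant of a twisted sheaf of rank $r$ is an invertible sheaf on which the inertia acts with weight $r$, so $r$ kills the Brauer class. This gives (1). By (1), the homogeneous polynomial map
$$\det:\Hom(E,F)\to\HH^0(\det F\otimes(\det E)^{-1})$$
vanishes only at the origin, which gives (2). For (3), apply (2) to $F=E$ and $F=E(K)$, and use $\Delta(E)=n^2\chi(\OO_X)-\chi(E,E)$.
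\end{proof}

\begin{para}
Since the sheaves are simple, every object of $\ms M_\Delta$ has automorphism group $\m_n$. Thus $\ms M_\Delta$ is a $\m_n$-gerbe over an algebraic space $M_\Delta$ \cite[5.1.5]{ACV}, with the same topology and the same \'etale local structure. Call a family over $T$ \emph{admissible} if its fibers are torsion free of rank $n$ and its determinant is isomorphic to $L$ locally on $T$. Two such isomorphisms differ by a unit, which is \'etale locally an $n$th power. So an admissible family of discriminant $\Delta$ defines a morphism $T\to M_\Delta$.

For a locally free twisted sheaf $W$, let $Q_\Delta(W)\subset\Quot(W)$ be the locus where the kernel is admissible of discriminant $\Delta$. These data fix the Hilbert polynomial, and the condition on the determinant is closed because the Picard scheme of $X/S$ is separated. Hence $Q_\Delta(W)$ is projective over $S$. We regard its points as subsheaves of $W$.
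\end{para}

\begin{prop}\label{P:proper}
$M_\Delta$ is proper over $S$.
\end{prop}

\begin{proof}
Let $E$ be a geometric point of $M_\Delta$. A non-zero map $G(N)\to E(K)$ has image of rank $n$, so it induces a non-zero map $(\bigwedge^nG)(nN)\to L(nK)$. For $N$ large, independently of $E$, there is no such map, so $\Ext^2(E,G(N))=0$. By Riemann--Roch, $\chi(E,G(N))>0$ for $N$ large, again independently of $E$. Then $E$ embeds in $G(N)$, and $Q_\Delta(G(N))\to M_\Delta$ is surjective.

It remains to check separatedness. Take two admissible families over a discrete valuation ring with isomorphic generic fibers. After scaling, the isomorphism extends to a map which is non-zero on the closed fiber. There it is injective by \ref{L:norm}, and hence bijective because the Hilbert polynomials agree. So the families are isomorphic.
\end{proof}

\section{Surfaces}\label{S:surfaces}

Until \ref{S:relative}, the base is an algebraically closed field $k$ and $\ms X$ is optimal. We may assume that some $M_\Delta$ is non-empty. Taking a double dual, we fix a locally free twisted sheaf $V$ of rank $n$ and determinant $L$. A \emph{constant} is a number depending only on $n$ and on an upper bound for
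\begin{equation}\label{E:data}
H^2,\quad |H\cdot K|,\quad |\chi(\OO_X)|,\quad h^0(nK),\quad \Delta(V).
\end{equation}
By \ref{L:norm}, all discriminants are bounded below by a constant.

\subsection{Asymptotic properties}

We state three propositions and deduce the theorem over $k$ from them. Their proofs occupy the next three subsections. For a closed subset $Z\subset M_\Delta$, let $\partial Z\subset Z$ be the closed subset of sheaves which are not locally free.

\begin{prop}\label{P:boundary}
There is a constant $C_1$ such that $\dim Z\le\frac34\Delta+C_1$ for every non-empty closed $Z\subset M_\Delta$ with $\partial Z=\emptyset$.
\end{prop}

\begin{prop}\label{P:obstructed}
There is a constant $C_2$ such that $\dim Z\le(1-\frac1{4n})\Delta+C_2$ for every irreducible closed $Z\subset M_\Delta$ on which $\beta>0$.
\end{prop}

\begin{para}
Let $\ms E$ be an admissible family over a connected $k$-scheme $T$ of finite type. The colength 1 subsheaves of its fibers form an admissible family over $\Quot(\ms E,1)=\mathbf P(\ms E)$. This scheme is proper and surjective over $X\times T$ with projective spaces as fibers, so it is connected. Passing to a colength 1 subsheaf therefore gives a well-defined map
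$$\sigma:\pi_0(M_\Delta)\to\pi_0(M_{\Delta+2n})$$
on sets of connected components. These sets are finite by \ref{P:proper}.
\end{para}

\begin{defn}
Two torsion free twisted sheaves $E,F$ of rank $n$ and determinant $L$ are \emph{linked} if $\sigma^i[E]=\sigma^j[F]$ for some $i,j\ge0$.
\end{defn}

This is an equivalence relation, and $i=j$ if the discriminants agree. The members of a connected admissible family are linked, and a sheaf is linked to each of its subsheaves of finite colength.

\begin{prop}\label{P:linked}
Any two torsion free twisted sheaves of rank $n$ and determinant $L$ are linked.
\end{prop}

\begin{thm}\label{T:field}
There is a constant $\Delta_1$ such that, for $\Delta\ge\Delta_1$, the space $M_\Delta$ is l.c.i., normal and generically smooth, of pure dimension $d(\Delta)$. For all sufficiently large $\Delta$ it is irreducible or empty.
\end{thm}

\begin{proof}
Choose $\Delta_1$ so that for $\Delta\ge\Delta_1$ we have
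$$d(\Delta)>\tfrac34\Delta+C_1\qquad\text{and}\qquad d(\Delta)-2\ge\bigl(1-\tfrac1{4n}\bigr)\Delta+C_2.$$
By \ref{P:hull}, each irreducible component has dimension at least $d(\Delta)$, and $M_\Delta$ is smooth of dimension $d(\Delta)$ where $\beta=0$. By \ref{P:obstructed}, the remaining locus has dimension at most $d(\Delta)-2$. So $M_\Delta$ has pure dimension $d(\Delta)$ and is smooth in codimension 1. The equations in \ref{P:hull} must then form a regular sequence. Thus $M_\Delta$ is l.c.i., and it is normal by Serre's criterion.

It remains to prove connectedness. By \ref{P:boundary}, for $\Delta\ge\Delta_1$ each component contains a sheaf $E\ne E^{\vee\vee}$. Such an $E$ has colength 1 in some subsheaf of $E^{\vee\vee}$. So for $\Delta\ge\Delta_1$ all the maps
$$\pi_0(M_\Delta)\to\pi_0(M_{\Delta+2n})\to\pi_0(M_{\Delta+4n})\to\cdots$$
are surjective. By \ref{P:linked}, some iterate of $\sigma$ is constant on the finite set $\pi_0(M_\Delta)$. From that stage on, the sets have at most 1 element. Apply this to each of the $2n$ residue classes of $\Delta$.
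\end{proof}

\subsection{Complete families of locally free sheaves}

Let $W=V(N)$ with $N>0$. The determinant of an inclusion $E\subset W$ in $Q_\Delta(W)$ is a non-zero section of $\OO(nN)$, well-defined up to a scalar. In a family it is defined where $E$ is locally free, and it extends over the complement, which has codimension 2 in each fiber. We obtain morphisms
$$M_\Delta\longleftarrow Q_\Delta(W)\xrightarrow{\ \dv\ }|\OO(nN)|.$$

\begin{lem}\label{L:rigid}
Let $T\subset Q_\Delta(W)$ be a closed subvariety whose points $E_t\subset W$ are all locally free and all have the same divisor $C$. Then $\dim T\le n\,C\cdot H$.
\end{lem}

\begin{proof}
Choose a smooth hyperplane section $H$ which is not a component of $C$. Let $\ms Q$ be the universal quotient over $T$, and put $\ms Q_m=\ms Q|_{mH\times T}$. For each $t$ the map $E_t|_H\to W|_H$ is injective, with cokernel of length $C\cdot H$. So the equation of $H$ is a non-zero-divisor on each fiber of $\ms Q$. It follows that $\ms Q_m$ is $T$-flat and has a filtration with graded pieces $\ms Q_1(-i)$ for $0\le i<m$.

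The quotient $\ms Q_1$ defines a morphism $\rho:T\to\Quot(W|_H,C\cdot H)$. A tangent space of the target consists of the maps from a bundle of rank $n$ to a sheaf of length $C\cdot H$, so it has dimension $n\,C\cdot H$. It is therefore enough to show that $\rho$ contracts no integral projective curve $\Gamma\subset T$.

Suppose that it does. By Cramer's rule, $\ms Q_m$ is a sheaf on $(C\cap mH)\times T$. Trivialize the gerbe and $\OO(1)$ over the finite scheme $C\cap mH$. Then the direct image of $\ms Q_m$ on $\Gamma$ is a vector bundle $B_m$, and it is a quotient of the trivial bundle with fiber $\HH^0(W|_{C\cap mH})$. It is an iterated extension of copies of $B_1$, which is trivial because $\rho$ is constant on $\Gamma$. Thus $\deg B_m=0$, and the map from $\Gamma$ to the Grassmannian defined by $B_m$ is constant.

In other words, for every $m$ the subsheaf $E_t+W(-mH)$ is independent of $t\in\Gamma$. By Krull's intersection theorem, any two $E_t$ and $E_{t'}$ agree at all points of $H$. The closed set where they differ misses an ample divisor, so it is finite. Both are locally free, so they are equal as subsheaves of $W$. This is absurd, since $\Gamma$ is a curve in the Quot scheme.
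\end{proof}

\begin{proof}[Proof of \ref{P:boundary}]
Let $N$ be the least positive integer such that
$$NH^2>H\cdot K\qquad\text{and}\qquad n^2\chi(\OO_X(N))>\tfrac12\bigl(\Delta+\Delta(V)\bigr).$$
Minimality and the lower bound on $\Delta$ give a constant $c$ with
\begin{equation}\label{E:N}
n^2N^2H^2\le\Delta+cN.
\end{equation}
Put $W=V(N)$ and let $E\in M_\Delta$. The first condition on $N$ and \ref{L:norm}(2) give $\Ext^2(E,W)^\vee=\Hom(W,E(K))=0$. The second and \eqref{E:RR} give $\chi(E,W)>0$. Hence $E$ embeds in $W$, and $Q_\Delta(W)\to M_\Delta$ is surjective.

The preimage of $Z$ in $Q_\Delta(W)$ is closed, and \ref{L:rigid} applies to each component of each of its fibers under $\dv$. Restriction to a smooth hyperplane section shows that $h^0(\OO_X(j))\le\sum_{i=0}^j(iH^2+1)$. Therefore
\begin{equation}\label{E:Z}
\dim Z\le\dim|\OO(nN)|+n^2NH^2\le\tfrac12n^2N^2H^2+c'N
\end{equation}
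for a constant $c'$. Together with \eqref{E:N}, this gives
$$\dim Z-\tfrac34\Delta\le-\tfrac14n^2N^2H^2+\bigl(c'+\tfrac34c\bigr)N,$$
and the right side is bounded above by a constant.
\end{proof}

\begin{rem}
Inequalities \eqref{E:N} and \eqref{E:Z} also give the sharper bound $\dim Z\le\Delta/2+O(\sqrt\Delta)$ mentioned in the introduction.
\end{rem}

\subsection{Obstructed sheaves}\label{S:obstructed}

We need two standard dimension estimates. The first is known in a much stronger form \cite{EL}. The description by commuting matrices, used for instance in \cite{Ba}, gives what we need directly.

\begin{lem}\label{L:quot}
If $F$ is a locally free twisted sheaf of rank $n$, then $\dim\Quot(F,\ell)\le(n+1)\ell$.
\end{lem}

\begin{proof}
Trivialize the gerbe and $F$ over the completed local ring at a point $x$. A quotient of length $j\ge1$ supported at $x$, together with a basis, is given by two commuting nilpotent $j\times j$ matrices $A,B$ and $n$ vectors. There are finitely many conjugacy classes of $A$. If the centralizer of $A$ has dimension $z$, its class has dimension $j^2-z$. The centralizer is a linear space containing the identity, so the nilpotent $B$ in it depend on at most $z-1$ parameters. Forgetting the basis, we find that these quotients depend on at most $(j^2-1)+nj-j^2=nj-1$ parameters. Quotients of length $\ell$ supported at $r\le\ell$ points thus depend on at most $2r+n\ell-r\le(n+1)\ell$ parameters.
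\end{proof}

\begin{lem}\label{L:codim}
If $Z\subset M_\Delta$ is closed and irreducible and $\partial Z\ne\emptyset$, then $\dim\partial Z\ge\dim Z-(n-1)$.
\end{lem}

\begin{proof}
Over an affine \'etale chart $T$ of $Z$, write the family as the cokernel of an injection of locally free sheaves of ranks $r$ and $r+n$. It fails to be locally free where this map drops rank. That locus has codimension at most $n+1$ in $X\times T$ at each of its points \cite[13.10]{Ma}, and it is finite over $T$.
\end{proof}

\begin{proof}[Proof of \ref{P:obstructed}]
If $n=1$ then $\beta=0$, so assume $n\ge2$. Let $\beta(Z)$ be the minimum of $\beta$ on $Z$, which is its generic value, and put $w(Z)=\dim Z+\beta(Z)$. We prove by induction on $\Delta$ that
\begin{equation}\label{E:w}
w(Z)\le\bigl(1-\tfrac1{4n}\bigr)\Delta+C_2\qquad\text{whenever }\beta(Z)>0.
\end{equation}
The induction can start because $\Delta$ is bounded below. By \ref{P:boundary} and \ref{L:norm}(3), we can choose the constant $C_2$ so that \eqref{E:w} holds whenever $\partial Z=\emptyset$.

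Suppose $\partial Z\ne\emptyset$. Let $Y$ be an integral affine \'etale chart, carrying a family, of a component of $\partial Z$ of largest dimension. Spreading out the double dual from the generic point and shrinking $Y$, we may assume that the double duals form a family and that the colength has a fixed value $\ell\ge1$. Let $Z'$ be the closure of the image of the resulting map $Y\to M_{\Delta-2n\ell}$. Choose $F$ in the image with $\beta(F)=\beta(Z')$. Let $P\subset\Quot(F,\ell)$ be the closed set of subsheaves $E\subset F$ which lie in $Z$. Every sheaf in the fiber of $Y\to Z'$ over $F$ occurs in $P$, so $\dim Y\le\dim Z'+\dim P$. By \ref{L:codim},
$$\dim Z\le\dim Z'+\dim P+n-1.$$
Moreover $\beta(Z)\le\beta(E)\le\beta(F)=\beta(Z')$ for each $E\in P$. In particular $\beta(Z')>0$, and \eqref{E:w} holds for $Z'$. To deduce it for $Z$ we need
$$w(Z)-w(Z')\le2n\ell-\ell/2.$$

If $\ell\ge2$, then \ref{L:quot} bounds the left side by
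$$(n+1)\ell+n-1=2n\ell-(n-1)(\ell-1)\le2n\ell-\ell/2.$$
If $\ell=1$, then $\Quot(F,1)=\mathbf P(F)$ is irreducible of dimension $n+1$. When $P\ne\mathbf P(F)$ we have $\dim P\le n$, and the left side is at most $2n-1$. When $P=\mathbf P(F)$, use $\beta(F)>0$ to choose a map $F\to F(K)$ which is not scalar at some point $x$. It fails to preserve some hyperplane in the fiber at $x$, and hence fails to preserve the corresponding subsheaf $E\in P$. Thus $\beta(Z)\le\beta(E)<\beta(F)$, and the left side is again at most $2n-1$.
\end{proof}

\subsection{Linking}

\begin{lem}\label{L:samecurve}
Let $E_0,E_1\subset W=V(N)$ be subsheaves of rank $n$ and determinant $L$ with the same smooth connected divisor $C$. Then they are linked.
\end{lem}

\begin{proof}
We may replace the $E_i$ by their double duals and assume $E_0\ne E_1$. Then $W/E_i$ is a sheaf on $C$ with no 0-dimensional subsheaves, and it has length 1 at the generic point. So it is an invertible twisted sheaf on $C$. Embed both quotients in a single invertible twisted sheaf $P$ on $C$. This gives maps $q_i:W\to P$ with kernels $E_i$. They are not proportional, so $q_t=(1-t)q_0+tq_1$ is non-zero for every $t\in\mathbf A^1$.

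Let $\ms E$ be the kernel of the resulting map $W_{\mathbf A^1}\to P_{\mathbf A^1}$. The image is a subsheaf of a flat sheaf over $\mathbf A^1$, so it is flat, and $\ms E$ is a family of subsheaves of $W$. Each $q_t$ is surjective off a finite set, and there $\ms E_t=\ker q_t$. Hence $\ms E$ has determinant $(\det W)(-C)\cong L$, and $\ms E_i$ has finite colength in $E_i$ for $i=0,1$. This links $E_0$ to $E_1$.
\end{proof}

\begin{proof}[Proof of \ref{P:linked}]
We may assume that the two sheaves $E_0,E_1$ are locally free. Choose $N>0$ so that, with $W=V(N)$, the global sections of $\shom(E_i,W)$ generate its 1-jets at every point. The determinant of a 1-jet of matrices $A+uB_1+vB_2$ is zero in two cases. Either $A$ has corank at least 2, which has codimension 4, or $A$ has corank 1 and both $B_j$ induce zero maps $\ker A\to\operatorname{coker}A$, which has codimension 3. Since $\dim X=2$, a general map $E_i\to W$ is therefore injective with smooth divisor $D_i\in|\OO(nN)|$. This divisor is ample, hence connected.

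By \ref{P:inputs}(3), $W$ has an invertible quotient on the geometric generic member of $|\OO(nN)|$. The kernel gives a point of some $Q_{\Delta'}(W)$ lying over the generic point of $|\OO(nN)|$. Its closure is irreducible and projective, so it maps onto the linear system. Choose members $F_0,F_1$ of this closure with divisors $D_0,D_1$. They are linked to each other, and $F_i$ is linked to $E_i$ by \ref{L:samecurve}.
\end{proof}

This completes the proof of \ref{T:field}.

\begin{rem}
One can also say when $M_\Delta$ is non-empty. By de Jong's theorem that period equals index for classes of order prime to the characteristic on a surface over $k$ \cite{dJ}, there is a locally free twisted sheaf $V_0$ of rank $n$. For large $N$, the kernel of an invertible quotient of $V_0(N)$ on a smooth member of $|\det(V_0(N))\otimes L^{-1}|$ has determinant $L$. By \ref{P:linked}, the discriminants that occur are then exactly $\Delta_{\min}+2nj$ for $j\ge0$, where $\Delta_{\min}$ is the least one. This is not used in the proof of the theorem.
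\end{rem}

\subsection{The relative case}\label{S:relative}

Algebraicity was proved in \ref{P:algebraic} and stability in \ref{L:norm}. It remains to prove flatness and to make the bound on $\Delta$ uniform. A quasi-compact $S$ is covered by finitely many affine schemes, and over each of them our data descend to a Noetherian ring. The descended gerbe may have fibers which are not optimal, so we allow these in the following statement, which completes the proof of the theorem. Recall that extending an algebraically closed base field does not change the order of a Brauer class.

\begin{prop}
Let $S$ be affine and Noetherian. There is an integer $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ and the geometric fiber of $\ms X$ over $s\in S$ is optimal, then $\ms M_\Delta\to S$ is flat at all points over $s$, and the geometric fiber of $\ms M_\Delta$ over $s$ is either empty or irreducible, l.c.i., normal and generically smooth of dimension $d(\Delta)$.
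\end{prop}

\begin{proof}
Let $S^\circ$ be the set of points $s$ with optimal geometric fiber over which some $\ms M_\Delta$ is non-empty. Take $s\in S^\circ$ and $\Delta\ge\Delta_1(s)$, the constant of \ref{T:field}. Apply \ref{P:hull} with a ring $\Lambda$ faithfully flat over $\OO_{S,s}$. By \ref{T:field}, the $f_i$ form a regular sequence modulo $\mathfrak m_\Lambda$. The deformation ring is therefore flat over $\Lambda$ \cite[Corollary to 22.5]{Ma}, and $\ms M_\Delta\to S$ is flat at the points over $s$.

Choose such a $\Delta$ for which the fiber over $s$ is non-empty. By flatness, the image of $\ms M_\Delta$ contains an open neighborhood of $s$. Finitely many of these neighborhoods cover the Noetherian space $S^\circ$. Taking double duals, we can therefore choose the sheaves $V$ on the fibers over $S^\circ$ with $\Delta(V)$ bounded above. The other numbers in \eqref{E:data} are bounded on $S$. So a single $\Delta_1$ works for all of $S^\circ$, which gives everything except irreducibility.

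Choose $\Delta_0\ge\Delta_1$ so that the last assertion of \ref{T:field} holds for $\Delta\ge\Delta_0$ at the finitely many generic points of $S$ lying in $S^\circ$. Let $s\in S^\circ$ be any other point. Choose a complete discrete valuation ring $R$ with algebraically closed residue field, and a map $\Spec R\to S$ sending the closed point to $s$ and the generic point to a generic point $\eta$ of $S$.

The fiber over $\eta$ is optimal. Indeed, if a multiple of the Brauer class vanishes on the geometric generic fiber, then it vanishes on the generic fiber after a finite extension of $R$. It then vanishes on the regular scheme $X_R$, and hence on the closed fiber. The neighborhood of $s$ found above contains $\eta$, so $\eta\in S^\circ$.

For $\Delta\ge\Delta_0$, the space $M_\Delta$ over $R$ is thus flat with connected or empty generic fiber, so it is itself connected or empty. It is proper by \ref{P:proper}. By the theorem on formal functions its closed fiber is also connected or empty. That fiber is normal, so it is irreducible or empty.
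\end{proof}

\end{document}
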